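# Sized types are complete for worst-case running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avanzini and Dal Lago bound the running time of a higher-order program by threading a clock through it and inferring a sized type for the clock. Their main theorem asserts soundness only. We turn it into an equivalence: after a new ticking transformation, their unchanged type system derives the exact worst-case running time and output size of every terminating program. The construction also shows that typability is $\Pi^0_3$-complete. For untransformed programs, we give an annotation-free inference procedure that attains the best bound of any sized typing, using one extra index variable per functional parameter. Among countable complete lattices of sizes, this bound can be made exact precisely for those with an infinite antichain. We also give a counterexample to the original theorem as stated, and repair it.

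## 1. Introduction

### 1.1 Setting

We use the language of Avanzini and Dal Lago [AD]. A program $P$ is a finite set of simply typed, left-linear, non-overlapping equations $f\,p_1\cdots p_k=r$, evaluated call-by-value. Distinct redexes are disjoint, so all maximal reductions of a closed term $t$ have the same result and the same length, $\mathrm{time}(t)\in\mathbb N_\infty=\mathbb N\cup\{\infty\}$.

The entry point $\mathsf{main}$ maps data values to data values. The size $|d|$ is the number of constructors in $d$. Put
$$\mathrm{rc}_P(\bar n)=\sup\{\mathrm{time}(\mathsf{main}\ \bar d):|d_l|\le n_l\text{ for all }l\}.$$
Let $\mathrm{os}_P(\bar n)$ be the largest size of a result on these inputs, or $0$ if there is none.

In the *AD system*, $B_a$ is the type of values of base type $B$ and size at most $a$. Index symbols denote total, weakly monotone functions on $\mathbb N$, and index variables may be quantified at any rank. Declarations are *canonical*, which has two consequences:

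- Parameters of base type carry distinct index variables. These occur in no other parameter type, and only positively in the result type.
- The free variables of the type of a functional parameter occur only positively in that type. They are called *extra variables*.

An equation is well typed if its right side has a subtype of the declared result type, instantiated at the sizes of the patterns. Data constructors have *additive* types, with result size $1+\sum i_l$. The clock type $\mathsf{Clk}$ consists of unary numerals, and the numeral $n$ has size $n$.

### 1.2 Previous results

Sized types go back to Hughes, Pareto and Sabry [HPS]. The main theorem of [AD] concerns a *ticked* program $\hat P$, which computes the result of $P$ and advances a clock. It states that if $\hat P$ is well typed, with entry point of type
$$\forall\bar i\,j.\ B^1_{i_1}\to\cdots\to B^k_{i_k}\to \mathsf{Clk}_j\to B_a\times \mathsf{Clk}_b,\tag{1}$$
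then $\mathrm{rc}_P\le b[0/j]$.

No converse is proved, and [AD] reports that the method gives no polynomial bound for quicksort. Their inference is complete only relative to given declarations. They leave open how many extra variables the declarations need. They also state that inference is undecidable, without giving a reduction.

Completeness is known for richer logics. Linear dependent types are relatively complete and admit inference [DG, DP], and they embed in the amortised type theory of [RGGH]. They use interval types, guarded judgements and non-monotone indices. Refinement types with extra integer parameters are relatively complete for safety [UTK]. The recent non-affine system of Xu and Wang [XW] uses value-dependent types and is proved sound.

Recurrence extraction [DLR, KMLD, DL] and tuple interpretations [KV] give sound bounds, but with higher-order unknowns. Péchoux [P] surveys undecidability results for the synthesis of size bounds. To our knowledge, no completeness theorem for running time was known for a system whose only annotations are monotone upper bounds on sizes.

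### 1.3 New results

**Theorem 1 (exact ticking).** There is a computable transformation $P\mapsto P^\circ$, defined on all programs, with the following properties.

(a) If $\mathsf{main}\ \bar d$ evaluates to $d$ in $\ell$ steps, then $\mathsf{main}^\circ\,\bar d\,z$ evaluates to $(d,\ell+z)$. If the former diverges or gets stuck, so does the latter.

(b) If $P^\circ$ is well typed in the AD system, with $\mathsf{main}^\circ$ of type (1), then $\mathrm{rc}_P\le b[0/j]$ and $\mathrm{os}_P\le a[0/j]$.

(c) Conversely, let $a,b:\mathbb N^k\to\mathbb N$ be monotone, with $\mathrm{os}_P\le a$ and $\mathrm{rc}_P\le b$. Then $P^\circ$ is well typed in the AD system with result type $B_{a(\bar i)}\times\mathsf{Clk}_{j+b(\bar i)}$. The interpretation can be taken computable if $a$ and $b$ are.

In particular, if $P$ terminates on all inputs, the functions $\mathrm{rc}_P$ and $\mathrm{os}_P$ themselves are derivable. The typing rules, the index language and the constructor types are those of [AD].

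**Theorem 2.** Typability of first-order programs in the AD system, with these constructor types, is $\Pi^0_3$-complete.

The remaining theorems analyse $P$ as written, for programs whose constructors have arguments of base type. They use the relaxed system of Section 4, in which extra variables need not act monotonically and sizes may lie in any countable complete lattice. Let $R_P$ be the bound given by the least solution of the higher-order cost recurrence of $P$, defined in Section 4.1.

**Theorem 3 (principal bounds).** From an unannotated $P$ one can compute declarations with one extra variable per functional parameter, and a finite set $\Phi_P$ of first-order inequalities, such that:

(a) every model of $\Phi_P$ makes $P$ well typed and yields a sound bound;

(b) some model yields the bound $R_P$;

(c) no typing of $P$, with any declarations, yields a smaller bound at any point. For additive sizes, neither does any clock-safe AD typing of $\hat P$ (defined in Section 2).

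**Theorem 4 (separation).** With additive sizes, there is a program whose exact running time $2n+4$ on the numeral $n$ is derivable with one extra variable. Every typing whose extra variables range over $\mathbb N$ and act monotonically gives it a bound of at least $2^{n-O(1)}$, however many such variables it uses. This includes every clock-safe AD typing.

So, for optimal bounds, no finite number of monotone extra variables suffices, while one unrestricted variable always does.

Call $P$ *exhaustive* if every full application of a function to values matches an equation.

**Theorem 5 (dichotomy).** Let $D$ be a countable complete lattice.

(a) If $D$ has an infinite antichain, the constructors can be interpreted over $D$ so that, for every exhaustive $P$, the bound $R_P$ equals the running time on every input. Over $\mathbb N_\infty\times D$ one also obtains $\mathrm{rc}_P$ itself.

(b) If $D$ has no infinite antichain, one fixed linear-time program has $R_P=\infty$ on some input, however the constructors are interpreted over $D$.

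Case (b) includes every $\mathbb N_\infty^m$. Completeness therefore requires changing either the ticking transformation or the order on sizes.

These results concern what can be derived given a solution of the constraints. We do not claim polynomial solutions or a practical solver. The program $P^\circ$ simulates $P$ on a counter machine and is far slower than $P$.

## 2. The original theorem needs another hypothesis

Consider the exhaustive program
```
main x = g (main x)        g 0 = 0        g (Succ y) = 0
```
It diverges on every input. The ticking of [AD] introduces symbols $s_0,\dots,s_k$ for each symbol $s$ of arity $k$. It turns the first equation into
```
main₁ x z = let (x1,z1) = g₀ z      in  let (x2,z2) = main₀ z1  in
            let (x3,z3) = x2 x z2   in  let (x4,z4) = x1 x3 z3  in (x4, z4+1)
```
Declare
$$\mathsf{main}_1::\forall ij.\ \mathsf{Nat}_i\to\mathsf{Clk}_j\to\mathsf{Nat}_0\times\mathsf{Clk}_1,$$
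$$g_1::\forall ij.\ \mathsf{Nat}_i\to\mathsf{Clk}_j\to\mathsf{Nat}_i\times\mathsf{Clk}_{i(j+1)}.$$
The other symbols return a function or a constructed value and leave the clock unchanged. They receive the corresponding types.

Both equations of $g_1$ return a value of type $\mathsf{Nat}_1\times\mathsf{Clk}_{j+1}$. Their patterns have size at least $1$, so both are well typed. In $\mathsf{main}_1$, instantiate the type of $g_1$ at $i=0$, $j=1$. Then $(x_4,z_4):\mathsf{Nat}_0\times\mathsf{Clk}_0$, so this equation is well typed too. The theorem of [AD] would give $\mathrm{rc}_P\le1$, which is false.

The cause is that a type can turn back the clock at an uninhabited size. Call an AD typing *clock-safe* if $a\le b$ is valid for every subexpression $\mathsf{Clk}_a\to T\times\mathsf{Clk}_b$ of its declarations. Proposition 10 shows that this restores soundness for the programs of Section 4. Theorem 1 needs no such hypothesis.

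## 3. Exact ticking

### 3.1 First-order typings

Call a program *first-order* if all arguments and results have base type and all symbols are fully applied. A *size model* assigns a total monotone function $f^\#$ on $\mathbb N$ to each function symbol, so that $r^\#\le l^\#$ is valid for every equation $l=r$. Constructors are interpreted by their size functions.

Reduction cannot increase the interpretation of a closed term. Hence
$$t\to^*v\ \text{ with } v\text{ a value}\quad\Longrightarrow\quad |v|\le t^\#.\tag{2}$$

**Lemma 6.** A first-order program is typable in the AD system if and only if it has a size model. The result index of $f$ corresponds to $f^\#$.

*Proof.* Given a size model, declare the result index of $f$ to be $f^\#(\bar i)$. Instantiating each symbol at the indices of its arguments gives $r$ the index $r^\#$. The required index is $l^\#$.

Conversely, a canonical declaration has the form $\forall\bar i\bar e.\ B^1_{i_1}\to\cdots\to B^k_{i_k}\to B_a$. Put $f^\#=a[\bar0/\bar e]$. By monotonicity and induction on $r$, every index derivable for $r$ is at least $r^\#$. The required index at $\bar e=\bar 0$ is $l^\#$. ∎

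The same proof applies componentwise to an entry point that returns a pair.

### 3.2 Arithmetic and coding

We compute with clock numerals, written $0$ and $x+1$.
```
add 0 y = y              add (x+1) y = (add x y)+1
pred 0  = 0              pred (x+1)  = x
half 0  = 0   half 1 = 0 half (x+2)  = (half x)+1
pow 0   = 0              pow (x+1)   = (add (pow x) (pow x))+1
lg 0    = 0              lg (x+1)    = (lg (half x))+1
```
These functions are total and monotone, so interpreting each by itself gives a size model. We have $\mathsf{pow}(\beta)=2^\beta-1$ and $\mathsf{lg}(N)=\lfloor\log_2(N+1)\rfloor$. Thus $\mathsf{pow}(\mathsf{lg}\,N)\le N$, and $\mathsf{pow}(\beta)$ is the least $N$ with $\mathsf{lg}\,N=\beta$.

Number the data constructors of $P$ by distinct digits $\gamma_C\in\{1,\dots,K-1\}$. The *code* of $d$ is its prefix notation read in base $K$. It is computed by $\mathsf{enc}\ d\ 0$, where each base type has its own copy of
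$$\mathsf{enc}\,(C\,x_1\cdots x_m)\,y=\mathsf{enc}\ x_m\,(\cdots(\mathsf{enc}\ x_1\,(Ky+\gamma_C))\cdots).$$
Since $Ky+\gamma_C+1\le K(y+1)$, a size model is $\mathsf{enc}^\#(s,y)=K^s(y+1)-1$. The code of $d$ has exactly $|d|$ digits, so
$$\mathrm{code}(d)\le \mathsf{enc}^\#(n,0)\iff |d|\le n.\tag{3}$$
We also allow numerals as inputs. A numeral is its own code, and then $\mathsf{enc}$ is omitted.

### 3.3 The counting lemma

We use Minsky machines [M] with input counters $\bar c$, which are never incremented, and work counters $\bar x$, which start at zero. One work counter $t$ is never decremented. By adding a step counter, we may assume that every cycle of the control graph increments some counter that is never decremented.

A machine *counts* a function $F$ from inputs to $\mathbb N_\infty$ if:

- started on the codes of $\bar d$, the supremum of $t$ along its run is $F(\bar d)$;
- started on anything else, it halts with $t=0$.

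**Lemma 7.** From a machine $M$ counting $F$ one can compute a first-order program with entry point $\mathsf F$ such that:

(i) $\mathsf F\,\bar d$ evaluates to $F(\bar d)$ if $M$ halts on $\bar d$, and diverges otherwise;

(ii) every size model satisfies $F(\bar d)\le\mathsf F^\#(|\bar d|)$;

(iii) if $b$ is total and monotone and $F(\bar d)\le b(|\bar d|)$ for all $\bar d$, there is a size model with $\mathsf F^\#=b$. It is computable from $b$ and extends the models of Section 3.2.

The difficulty is that a machine's output is not monotone in its counters. We make it monotone by adding a large offset, and then use the call stack to subtract the offset exactly. The budget counter below comes from the theory of reset nets [DFS]. A stack is used to recover exactness from lossy counters, by a different construction, in [SZ].

*Proof.* **Budgeted runs.** For each state $q$ introduce a function $q(\bar c,u,\bar x)$, where $u$ is a budget. The table shows only the relevant arguments. The term $\mathsf{out}$ computes $\mathsf{pow}(u+\sum\bar x)+t$ from the arguments of the left side.

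| Instruction at $q$ | Equations |
|---|---|
| increment $x_j$, go to $q'$ | $q(u+1,x_j)=q'(u,x_j+1)$ and $q(0,x_j)=\mathsf{out}$ |
| if $x_j>0$, decrement it and go to $q'$, else go to $q''$ | $q(u,x_j+1)=q'(u+1,x_j)$ and $q(u,0)=q''(u,0)$ |
| the same test on $c_j$ | $q(c_j+1)=q'(c_j)$ and $q(0)=q''(0)$ |
| halt | $q=\mathsf{out}$ |

The quantity $\beta=u+\sum\bar x$ is invariant. By the assumption on cycles, the run stops from every configuration, either by halting or by exhausting the budget. Let $\tau(q,\bar c,u,\bar x)\le\beta$ be the final value of $t$. Then $q$ computes $\mathsf{pow}(\beta)+\tau$.

Also make a copy $\tilde q$ of these functions that returns $0$ on halting and $1$ on exhausting the budget.

From the initial state $q_0$, a budgeted run is a prefix of the real run, and every finite prefix is covered by a large enough budget. So, if $\bar c$ codes $\bar d$,
$$\sup_\beta\tau(q_0,\bar c,\beta,\bar0)=F(\bar d).\tag{4}$$
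If $\bar c$ codes no input, this supremum is $0$.

**The driver.** Let $\bar e$ abbreviate the terms $\mathsf{enc}\ y_l\ 0$. Add the equations
$$\begin{aligned}
\mathsf F\ \bar y&=g\ \bar y\ 0,\\
g\ \bar y\ N&=h\ \big(\tilde q_0\ \bar e\ (\mathsf{lg}\,N)\ \bar0\big)\ \bar y\ N,\\
h\ 0\ \bar y\ N&=q_0\ \bar e\ (\mathsf{lg}\,N)\ \bar0,\\
h\ (w+1)\ \bar y\ N&=\mathsf{pred}\,\big(g\ \bar y\ (N+1)\big).
\end{aligned}$$

**Proof of (i).** Suppose $M$ halts, and let $\beta$ be the least sufficient budget. The driver increases $N$ until $N=\mathsf{pow}(\beta)$, and then obtains $N+F(\bar d)$. Exactly $N$ calls of $\mathsf{pred}$ are pending, so the result is $F(\bar d)$. If $M$ does not halt, every budget is exhausted and the driver diverges.

**Proof of (ii).** If $M$ halts on $\bar d$, use (i) and (2).

Otherwise, put $G(N)=g^\#(|\bar d|,N)$. The first argument of $h$ always evaluates to $1$, so (2) gives $G(N)\ge h^\#(1,|\bar d|,N)\ge h^\#(0,|\bar d|,N)$. The two equations of $h$, together with (2), now give
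$$G(N)\ge G(N+1)-1,\qquad G(N)\ge\mathsf{pow}(\mathsf{lg}\,N)+\tau(q_0,\bar c,\mathsf{lg}\,N,\bar0).$$
For $N=\mathsf{pow}(\beta)$ it follows that
$$\mathsf F^\#(|\bar d|)\ge G(0)\ge G(N)-N\ge\tau(q_0,\bar c,\beta,\bar0).$$
Take the supremum over $\beta$ and apply (4).

**Proof of (iii).** Put $\tilde q^\#=1$, which satisfies the equations of the copy, and put
$$q^\#(\bar c,u,\bar x)=\mathsf{pow}(\beta)+\max_{\bar c'\le\bar c}\tau(q,\bar c',u,\bar x),\qquad\beta=u+\textstyle\sum\bar x.$$
This is monotone in $\bar c$. Increasing $u$ or some $x_j$ by one raises the first summand by $2^\beta$ and lowers the second by at most $\beta$. So $q^\#$ is monotone in every argument.

Consider the equations of the table. For those that do not decrement an input counter, the two sides have the same $\beta$ and take the maximum of the same values of $\tau$. (When the right side is $\mathsf{out}$, all these values equal $t$.) For $q(c_j+1)=q'(c_j)$, the right side takes the maximum over a subset of the values on the left. Hence all the inequalities hold.

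Finally put
$$\mathsf F^\#=b,\qquad g^\#(\bar n,N)=h^\#(w,\bar n,N)=N+b(\bar n).$$
The first, second and fourth driver equations hold with equality. For the third, (3) shows that each $\bar c'\le\bar e^\#(\bar n)$ either codes no input or codes an input of size at most $\bar n$. By (4) and the monotonicity of $b$, the right side is at most $\mathsf{pow}(\mathsf{lg}\,N)+b(\bar n)\le N+b(\bar n)$. ∎

### 3.4 Proof of Theorem 1

Apply Lemma 7 to three machines that simulate $P$.

- The machine for $\mathsf{Time}$ increments $t$ after each step of $P$, and halts when no step is possible.
- The machines for $\mathsf{Size}$ and $\mathsf{Code}$ raise $t$ to $|d|$ and to $\mathrm{code}(d)$, respectively, if a result $d$ is reached. They halt with $t=0$ if $P$ gets stuck.

Apply it also to the total computable functions $\mathsf{hd}$, $\mathsf{sub}_l$ and $\mathsf{len}_l$ on numerals. On the code of $C\,d_1\cdots d_m$ these return $\gamma_C$, $\mathrm{code}(d_l)$ and $|d_l|$. In all other cases they return $0$.

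We rebuild the result with a decoder that spends one unit of its first argument on each constructor. For each data constructor $C:B_1\to\cdots\to B_m\to B$ and each $l\le m$, add
$$\begin{aligned}
\mathsf{dec}_B\,(s+1)\,c&=\mathsf{sel}_B\,(\mathsf{hd}\,c)\,s\,c,\\
\mathsf{sel}_B\ \gamma_C\ s\ c&=\mathsf{mv}_C\,(\mathsf{len}_1c)\cdots(\mathsf{len}_mc)\ \bar0\ s\ c,\\
\mathsf{mv}_C\ 0\cdots0\,(n_l+1)\,n_{l+1}\cdots n_m\ \bar s\,(s+1)\,c&=\mathsf{mv}_C\ 0\cdots0\ n_l\,n_{l+1}\cdots n_m\ \bar s^{\,+l}\,s\,c,\\
\mathsf{mv}_C\ 0\cdots0\ \bar s\ s\ c&=C\,(\mathsf{dec}_{B_1}s_1(\mathsf{sub}_1c))\cdots(\mathsf{dec}_{B_m}s_m(\mathsf{sub}_mc)).
\end{aligned}$$
Here $\bar s=s_1\cdots s_m$, and $\bar s^{\,+l}$ has $s_l+1$ in place of $s_l$. By induction on $d$, the term $\mathsf{dec}_B\,|d|\,\mathrm{code}(d)$ evaluates to $d$. The four equations are satisfied by
$$\mathsf{dec}^\#=s,\qquad\mathsf{sel}^\#=s+1,\qquad\mathsf{mv}^\#=1+s+\textstyle\sum\bar s.$$

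The entry point of $P^\circ$ is
$$\mathsf{main}^\circ\,\bar y\,z=\big(\mathsf{dec}_B\,(\mathsf{Size}\ \bar y)\,(\mathsf{Code}\ \bar y),\ \mathsf{add}\,(\mathsf{Time}\ \bar y)\,z\big).$$

Part (a) follows from Lemma 7(i).

For (b), Lemma 6 gives a size model. By (2), $b[0/j]\ge\mathsf{add}^\#(\mathsf{Time}^\#,0)\ge\mathsf{Time}^\#$. By Lemma 7(ii) and monotonicity, $\mathsf{Time}^\#\ge\mathrm{rc}_P$. The bound on $\mathrm{os}_P$ is (2) applied to the first component.

For (c), Lemma 7(iii) gives models with $\mathsf{Time}^\#=b$ and $\mathsf{Size}^\#=a$. Each of the other counted functions $F$ is finite-valued, so Lemma 7(iii) applies to it with the bound $\bar n\mapsto\max_{|\bar d|\le\bar n}F(\bar d)$. This bound is computable, because $\mathrm{rc}_P\le b$ makes all the machines halt. The right side of $\mathsf{main}^\circ$ then has indices $a(\bar i)$ and $b(\bar i)+j$. Lemma 6 finishes the proof. ∎

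### 3.5 Proof of Theorem 2

For the upper bound, put $f_0=0$. Let $f_{s+1}(\bar n)$ be the largest value of a right side of $f$, interpreted at stage $s$, over all assignments under which the patterns have sizes at most $\bar n$. Take $0$ if there is no such assignment. There are finitely many such assignments, so the stages are computable.

The stages are monotone in $\bar n$ and in $s$, and they lie below every size model. If they are bounded at every point, their limit is a size model. So typability is equivalent to the $\Pi^0_3$ statement $\forall f,\bar n\ \exists v\ \forall s.\ f_s(\bar n)\le v$.

For hardness, recall that finiteness of a computably enumerable set is $\Sigma^0_2$-complete. Hence every $\Pi^0_3$ set has the form
$$\{e:\text{for every }n,\text{ only finitely many }m\text{ satisfy }Q(e,n,m)\}$$
with $Q$ decidable. Let $M_e$, on input $n$, run through all $m$ and increment $t$ whenever $Q(e,n,m)$ holds. By Lemmas 6 and 7, the associated program is typable exactly when the count is finite for every $n$. ∎

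## 4. Typing programs as written

From now on programs are pair-free, as in the main theorem of [AD], and constructors have arguments of base type. We assume that every base type has a value and that functions have positive arity. A dummy argument ensures the latter without changing step counts.

### 4.1 The cost recurrence

This subsection adapts the semantics of [DLR, KMLD] to equations.

A *size algebra* gives each base type a countable complete lattice $D_B$, and each constructor a monotone function $\|C\|$. This defines $\|d\|$ for data values and $\|p\|$ for patterns. Let $V_B=\{\|d\|:d\text{ has type }B\}$. The *additive* algebra has $D_B=\mathbb N_\infty$ and $\|d\|=|d|$.

Let $D_{\sigma\to\tau}$ be the complete lattice of monotone maps $D_\sigma\to\mathbb N_\infty\times D_\tau$, ordered pointwise. We call the components of a pair $(c,x)$ its *cost* and its *value*. Write
$$n+(c,x)=(n+c,x),\qquad(c,g)\cdot(c',x)=(c+c')+g(x).$$

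A *valuation* $\varphi$ gives each $f:\sigma_1\to\cdots\to\sigma_k\to\tau$ of arity $k$ a monotone map $\varphi_f:\prod_l D_{\sigma_l}\to\mathbb N_\infty\times D_\tau$. Let $f^\varphi$ be its curried form, in which the first $k-1$ applications cost $0$. Let $C^\varphi$ be the curried form of $\|C\|$, with all costs $0$. For an environment $\rho$, a variable $y$ and a symbol $s$, define
$$[\![y]\!]\rho=(0,\rho(y)),\qquad[\![s]\!]\rho=(0,s^\varphi),\qquad[\![t\,t']\!]\rho=[\![t]\!]\rho\cdot[\![t']\!]\rho.$$

Call $\rho$ *admissible* if it maps variables of base type $B$ into $V_B$. Call $\varphi$ a *supersolution* if
$$\varphi_f(\|\bar p\|\rho)\ \ge\ 1+[\![r]\!]\rho\tag{5}$$
for every equation $f\,\bar p=r$ and every admissible $\rho$.

The right side of (5) is monotone in $\varphi$. Hence the infimum $\mu$ of all supersolutions is a supersolution. Define $R_P(\bar a)$ to be the cost of $\mu_{\mathsf{main}}(\bar a)$.

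**Lemma 8.** Under a supersolution, a step $t\to t'$ between closed terms implies $[\![t]\!]\ge1+[\![t']\!]$. Hence $\mathrm{time}(t)$ is at most the cost of $[\![t]\!]$.

*Proof.* Values have cost $0$, and $[\![d]\!]=(0,\|d\|)$ for data values. So a substitution $\theta$ of values induces an admissible $\rho$ with $[\![r\theta]\!]=[\![r]\!]\rho$. For a step at the root, the claim is therefore (5). It passes through contexts because application is monotone and adds the costs of its operands. ∎

### 4.2 The relaxed type system

Each index variable has a nonempty range, and substitutions respect ranges. Index symbols denote arbitrary total functions. An inequality between indices is *valid* if it holds under every assignment $\alpha$. Types are
$$T::=B[a]\ \mid\ T\xrightarrow{c}T\ \mid\ \forall i.\,T,$$
where $a$ takes values in $D_B$ and $c$ in $\mathbb N_\infty$. An arrow with cost $c$ corresponds to a ticked arrow that advances the clock by $c$.

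Subtyping is standard. Sizes and costs are covariant, and argument types are contravariant. We have $\forall i.S\sqsubseteq T$ if $S[a/i]\sqsubseteq T$ for some $a$. We have $S\sqsubseteq\forall i.T$ if $S\sqsubseteq T$ and $i$ is not free in $S$.

A type denotes a lattice element:
$$[\![B[a]]\!]\alpha=a\alpha,\qquad[\![\forall i.T]\!]\alpha=\inf_v\,[\![T]\!]\alpha[i\mapsto v],$$
$$([\![S\xrightarrow cT]\!]\alpha)(x)=\begin{cases}(c\alpha,[\![T]\!]\alpha)&\text{if }x\le[\![S]\!]\alpha,\\ \top&\text{otherwise.}\end{cases}$$
By induction on subtyping, $S\sqsubseteq T$ implies $[\![S]\!]\alpha\le[\![T]\!]\alpha$.

A constructor has the declaration $\Delta(C)=\forall\bar i.\ B_1[i_1]\xrightarrow0\cdots\xrightarrow0B[\|C\|(\bar i)]$. A function of arity $k$ has a closed declaration
$$\Delta(f)=\forall\bar i.\ T_1\xrightarrow0\cdots\xrightarrow0T_k\xrightarrow cT.\tag{6}$$
If parameter $l$ has base type, we require $T_l=B[i_l]$, where:

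- $i_l$ occurs in no other parameter type;
- the range of $i_l$ contains $V_B$;
- $c$ and $[\![T]\!]$ are monotone in $i_l$.

No monotonicity is required in any other variable.

Judgements have the form $\Gamma\vdash_ct:T$, with the following rules.

1. Variables and symbols have their types from $\Gamma$ and $\Delta$, at cost $0$.
2. From $\vdash_{c_1}t:S\xrightarrow cT$ and $\vdash_{c_2}t':S$, infer $\vdash_{c_1+c_2+c}t\,t':T$.
3. A type may be instantiated or replaced by a supertype.
4. A variable may be generalised if it is free neither in the cost nor in the types of the term's variables.

To check an equation $f\,\bar p=r$, give each pattern variable $y$ of base type the type $B[y]$, where the fresh index variable $y$ ranges over $V_B$. Give each functional parameter its type $T_l$. Let $\theta$ replace each $i_l$ by $\|p_l\|$. The equation is *well typed* if $\vdash_{c'}r:T\theta$ for some $c'$ such that $1+c'\le c\theta$ is valid.

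Declarations determine a valuation
$$\varphi^\Delta_f(\bar x)=\inf\{(c\alpha,[\![T]\!]\alpha):\ x_l\le[\![T_l]\!]\alpha\text{ for all }l\}.\tag{7}$$
The *bound* of a typing is the cost $b^\Delta(\bar a)$ of $\varphi^\Delta_{\mathsf{main}}(\bar a)$. This is the declared cost of $\mathsf{main}$ at its best applicable instance.

**Lemma 9.** If $P$ is well typed, then $\varphi^\Delta$ is a supersolution. Consequently $R_P\le b^\Delta$ and $\mathrm{time}(\mathsf{main}\ \bar d)\le b^\Delta(\|\bar d\|)$.

*Proof.* Let $\varphi=\varphi^\Delta$. We have $s^\varphi\le[\![\Delta(s)]\!]$, by (7) for functions and by monotonicity for constructors.

Suppose $\Gamma\vdash_ct:T$, and $\rho(y)\le[\![\Gamma(y)]\!]\alpha$ for the variables of $t$. We claim that $[\![t]\!]\rho\le(c\alpha,[\![T]\!]\alpha)$, by induction on the derivation. Rule 1 was just checked. Rule 2 follows from the meaning of arrows. Rule 3 only increases the meaning of the type. For rule 4, apply the induction hypothesis at every value of the generalised variable and take the infimum.

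Now take an equation, an admissible $\rho$, and any $\alpha$ with $\|p_l\|\rho\le[\![T_l]\!]\alpha$ for all $l$. Extend $\alpha$ by $y\mapsto\rho(y)$ on the pattern variables of base type. Then
$$1+[\![r]\!]\rho\le(c\theta\alpha,[\![T\theta]\!]\alpha)\le(c\alpha,[\![T]\!]\alpha).$$
The second inequality holds because $\theta$ can only lower each $i_l$. Taking the infimum over $\alpha$ gives (5). The consequences follow from the minimality of $\mu$ and Lemma 8. ∎

### 4.3 The repaired theorem of [AD]

We read the AD rule for subtyping between quantified types in the standard direction given above; the printed rule exchanges the two sides. Sections 2 and 3 do not use this rule.

**Proposition 10.** Every clock-safe AD typing of $\hat P$ induces declarations $\Delta$ over the additive algebra for which $\varphi^\Delta$ is a supersolution. If its entry point has type (1), then $\mathrm{rc}_P\le R_P\le b[0/j]$.

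*Proof.* Erase clocks by replacing $S\to\mathsf{Clk}_a\to T\times\mathsf{Clk}_b$ with $S\xrightarrow{b-a}T$. Erasure commutes with substitution. It preserves subtyping, since $a'\le a$ and $b\le b'$ imply $b-a\le b'-a'$. Below, the meaning of an AD type is that of its erasure.

Let $\Delta(f)$ be the erased declaration of $f_k$, with cost $0$ on its first $k-1$ arrows. Canonicity gives the side conditions on (6).

Suppose $s_m$ is declared with parameters $T_1,\dots,T_m$ followed by $\mathsf{Clk}_j\to T\times\mathsf{Clk}_b$. We claim that, whenever $x_l\le[\![T_l]\!]\alpha$ for all $l$,
$$[\![s]\!]\cdot(0,x_1)\cdots(0,x_m)\le((b-j)\alpha,[\![T]\!]\alpha).\tag{8}$$
At full arity, this is (7) if $s$ is a function. If $s$ is a constructor, it follows from the typed equation $s_m\,\bar x\,z=(s\,\bar x,z)$. Below full arity, the typed equation is $s_m\,\bar x\,z=(s_{m+1}\,\bar x,z)$. It supplies an instance of the type of $s_{m+1}$ that accepts $\bar x$ and whose remainder is a subtype of $T$. So (8) for $m+1$ bounds the value in (8) for $m$, and the cost is $0$.

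An equation $f\,\bar p=r$ is ticked to
$$f_k\,\bar p\,z_0=\mathsf{let}\ (x_1,z_1)=e_1\ \mathsf{in}\cdots\mathsf{let}\ (x_n,z_n)=e_n\ \mathsf{in}\ (x,z_n+1).$$
Each $x_h$ names a subterm of $r$, and $x$ names $r$. Each $e_h$ is either $s_0\,z_{h-1}$ or $x'\,x''\,z_{h-1}$.

Take $\rho$, $\alpha$ and $\theta$ as in the proof of Lemma 9. Let $a_h$ be the index of $z_h$, so that $a_0=j$. By induction on $h$, the value of the subterm named by $x_h$ lies below the type of $x_h$. For a symbol this is (8), and for an application it follows from the meaning of arrows.

In both cases the clock is passed to a type $\mathsf{Clk}_a\to T'\times\mathsf{Clk}_{a_h}$ with $a_{h-1}\le a$. Clock-safety gives $a\le a_h$. So this node of $r$ contributes a cost of at most $a_h-a\le a_h-a_{h-1}$.

Summing over $h$, the cost of $1+[\![r]\!]\rho$ is at most $a_n+1-j\le b\theta-j$. Its value lies below $T\theta$. Now conclude as in Lemma 9. ∎

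## 5. Proof of Theorem 3

Part (c) is Lemma 9 together with Proposition 10. For (a) and (b), we let one number name each abstract closure. Coding closures by extra integers is an idea of [UTK]. Here the numbers name elements of the cost semantics.

**Declarations.** An index variable *for* a simple type $\sigma$ ranges over $D_B$ if $\sigma=B$, and over $\mathbb N$ otherwise. Put $U_B[a]=B[a]$. For each arrow type $\sigma=\sigma_1\to\cdots\to\sigma_n\to B$ occurring in $P$, take new symbols $c_{\sigma,l}$ and $r_\sigma$, and put
$$U_\sigma[e]=\forall\bar x.\ U_{\sigma_1}[x_1]\xrightarrow{c_{\sigma,1}(e,x_1)}\cdots\ U_{\sigma_n}[x_n]\xrightarrow{c_{\sigma,n}(e,x_1,\dots,x_n)}B[r_\sigma(e,\bar x)].$$

Call a type *standard* if it has this shape with arbitrary cost and result indices, where the $l$-th cost does not mention $x_{l+1},\dots,x_n$. Indexed base types and constructor declarations are standard.

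Give a function $f$ of arity $k$ the standard declaration whose first $k-1$ costs are $0$, whose later costs are $c_{f,l}(x_1,\dots,x_l)$, and whose result index is $r_f(\bar x)$. Each functional parameter has exactly one extra variable.

Two standard types $S,T$ over the same simple type have the same parameter types. Let $S\preceq T$ denote the inequalities between their corresponding costs and between their result indices. If these are valid, then $S\sqsubseteq T$.

**Constraints.** Fix an equation $f\,\bar p=r$ with variables $\bar y$. A variable $y$ of simple type $\sigma$ has type $U_\sigma[y]$, where the index $y$ ranges over $V_B$ if $\sigma=B$, and over $\mathbb N$ otherwise.

For a term $t=h\,t_1\cdots t_m$, with $h$ a variable or a symbol, define a standard type $\mathrm{ty}(t)$ and a cost $\kappa(t)$ recursively.

- If $\mathrm{ty}(t_l)=B[a]$, put $a_l=a$.
- If $t_l$ has arrow type $\sigma_l$, put $a_l=E(\bar y)$ for a fresh symbol $E$, and emit $\mathrm{ty}(t_l)\preceq U_{\sigma_l}[a_l]$.
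- In the type of $h$, instantiate $x_1,\dots,x_m$ by $a_1,\dots,a_m$ and remove the first $m$ arrows. The result is $\mathrm{ty}(t)$.
- Let $\kappa(t)$ be the sum of the $\kappa(t_l)$ and of the costs on the removed arrows.

Let $L$ be obtained from $\Delta(f)$ by instantiating $x_1,\dots,x_k$ at $\|\bar p\|$ and removing $k$ arrows. For the equation, emit
$$1+\kappa(r)\le c_{f,k}(\|\bar p\|),\qquad\mathrm{ty}(r)\preceq L.\tag{9}$$

The set $\Phi_P$ consists of all emitted inequalities. A *model* is an interpretation that makes them valid, in which the symbols $c$ and $r$ are monotone in their arguments for base types.

**Proof of (a).** We show $\vdash_{\kappa(t)}t:\mathrm{ty}(t)$ by induction on $t$. Instantiate the type of $h$ at $a_1,\dots,a_m$ and at fresh variables. Each $t_l$ has the required parameter type by the emitted constraints. Apply $h$ to them. Then generalise the fresh variables, which do not occur in $\kappa(t)$.

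By (9), every equation is well typed. Soundness is Lemma 9.

**Proof of (b).** Take the least family of sets $A_\sigma\subseteq D_\sigma$ that contains every element of every $D_B$, every $s^\mu$ and every least element, and that is closed under taking the value of an application. Each $A_\sigma$ is countable and nonempty. For each arrow type choose a surjection $\nu:\mathbb N\to A_\sigma$. At base types let $\nu$ be the identity.

Given an element $g$ and indices $\bar x$, put $g_0=g$ and $(c_l,g_l)=g_{l-1}(\nu(x_l))$. Say that a standard type *describes* $g$ if, for all $\bar x$, its $l$-th cost equals $c_l$ and its result index equals $g_n$.

Interpret the symbols $c$ and $r$ so that $U_\sigma[e]$ describes $\nu(e)$ and $\Delta(f)$ describes $f^\mu$. This is well defined, because $c_l$ depends only on $g$ and $x_1,\dots,x_l$. The required monotonicity holds because all elements of the function lattices are monotone.

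Given values of $\bar y$, put $\rho(y)=\nu(y)$. This environment is admissible. Under $\mu$, the value of each functional argument $t_l$ lies in $A_{\sigma_l}$. Interpret its symbol $E(\bar y)$ as the least number that $\nu$ maps to this value.

By induction on $t$, the cost of $[\![t]\!]\rho$ is $\kappa(t)$, and $\mathrm{ty}(t)$ describes its value. Indeed, the type of $h$ describes the value of $h$, and $\nu(a_l)$ is the value of $t_l$. So removing an arrow corresponds exactly to one application.

In each constraint $\mathrm{ty}(t_l)\preceq U_{\sigma_l}[a_l]$, both sides describe the same element, so the inequalities hold with equality. The constraints (9) follow from (5) for $\mu$, since the order is pointwise. We therefore have a model, and its declared cost for $\mathsf{main}$ is $R_P$. ∎

## 6. Proof of Theorem 4

Consider the following program.
```
main x            = walk x id 0
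walk (Succ x) f y = walk x (drop f) (Succ y)
walk 0 f y        = burn (f y)

id y     = y          both x y        = 0
drop f 0 = 0          drop f (Succ y) = f y
burn 0   = 0          burn (Succ y)   = both (burn y) (burn y)
```
The closure $v_n=\mathsf{drop}^n\,\mathsf{id}$ computes the truncated difference $y\mapsto y\mathbin{\dot-}n$. The term $\mathsf{burn}\ m$ takes $w(m)=3\cdot2^m-2$ steps. The term $\mathsf{main}\ n$ reaches $\mathsf{walk}\ 0\ v_n\ n$ and takes $2n+4$ steps in total.

**Upper bound.** Write additive sizes shifted by one, so that the numeral $n$ has size $n$. Let all index variables range over $\mathbb N$, and put
$$W[e]=\forall j.\ \mathsf{Nat}[j]\xrightarrow{e+1}\mathsf{Nat}[j\mathbin{\dot-}e].$$
Give $\mathsf{id}$ the type $W[0]$. Give $\mathsf{both}$ and $\mathsf{burn}$ the result size $0$ and the costs $1$ and $w(j)$, respectively. Declare
$$\begin{aligned}
\mathsf{drop}&:\forall ej.\ W[e]\xrightarrow0\mathsf{Nat}[j]\xrightarrow{e+2}\mathsf{Nat}[j\mathbin{\dot-}(e+1)],\\
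\mathsf{walk}&:\forall iej.\ \mathsf{Nat}[i]\xrightarrow0W[e]\xrightarrow0\mathsf{Nat}[j]\xrightarrow{2i+e+2+w(j\mathbin{\dot-}e)}\mathsf{Nat}[0],\\
\mathsf{main}&:\forall i.\ \mathsf{Nat}[i]\xrightarrow{2i+4}\mathsf{Nat}[0].
\end{aligned}$$
If $f:W[e]$, then $\mathsf{drop}\ f:W[e+1]$. The recursive equation of $\mathsf{walk}$ is well typed because
$$1+2i+(e+1)+2+w((j+1)\mathbin{\dot-}(e+1))=2(i+1)+e+2+w(j\mathbin{\dot-}e).$$
Its other equation costs $1+(e+1)+w(j\mathbin{\dot-}e)$, as declared. The equation of $\mathsf{main}$ costs $1+2i+2+w(0)=2i+4$. The remaining equations are immediate.

**Lower bound.** Let $\varphi^\Delta$ be a supersolution, and let $G$ be the declared type of the second parameter of $\mathsf{walk}$. Suppose $[\![G]\!]$ is monotone in its free variables $\bar e\in\mathbb N^m$. By Lemma 9, Proposition 10 and canonicity, this covers all typings in the statement.

By Lemma 8, $b^\Delta(n)$ is at least the cost of $\varphi^\Delta_{\mathsf{walk}}(0,g_n,n)$, where $g_n$ is the value of $[\![v_n]\!]$. We need only consider those $n$ for which $b^\Delta(n)$ is finite. For them, the infimum of costs in (7) is attained at some assignment $\alpha_n$.

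By Dickson's lemma, the vectors $\alpha_n(\bar e)$ have finitely many minimal elements. So there is an $N$ such that each $\alpha_n(\bar e)$ dominates some $\alpha_{n'}(\bar e)$ with $n'\le N$. Then
$$g_{n'}\le[\![G]\!]\alpha_{n'}\le[\![G]\!]\alpha_n.$$
Thus $\alpha_n$ also takes part in the infimum (7) at the arguments $(0,g_{n'},n)$. By Lemma 8,
$$b^\Delta(n)\ge\mathrm{time}(\mathsf{walk}\ 0\ v_{n'}\ n)\ge w(n\mathbin{\dot-}n')\ge2^{n-N}.\qquad∎$$

## 7. Proof of Theorem 5

**(a)** Choose an injection $d\mapsto a_d$ from data values into an antichain of $D$, and put
$$\|C\|(\bar x)=\sup\{a_{C\bar d}:\ a_{d_l}\le x_l\text{ for all }l\}.$$
This is monotone, and induction gives $\|d\|=a_d$. Hence
$$\|d\|\le\|d'\|\ \Longrightarrow\ d=d'.\tag{10}$$
We prove exactness for every size algebra satisfying (10).

Write $t\Downarrow_nw$ if $t$ reduces to the value $w$ in $n$ steps. For each closed value $v$, define a lattice element $v^*$ by induction on its type. Put $d^*=\|d\|$ at base types. At arrow types put
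$$v^*(x)=\inf\{(n,w^*):\ u\text{ is a closed value},\ x\le u^*,\ v\,u\Downarrow_nw\}.$$
Define a valuation in the same way:
$$\varphi_f(\bar x)=\inf\{(n,w^*):\ \bar x\le\bar u^*,\ f\,\bar u\Downarrow_nw\}.$$
These maps are monotone, since increasing the argument shrinks the set.

We claim that, for every substitution $\theta$ of closed values,
$$\rho(y)\le(y\theta)^*\text{ for all }y\quad\text{and}\quad t\theta\Downarrow_nw\quad\Longrightarrow\quad[\![t]\!]\rho\le(n,w^*).\tag{11}$$
The proof is by induction on $t$. Variables are immediate.

For a symbol $s$, suppose $x_l\le u_l^*$ for $l\le m$, where $s\,u_1\cdots u_m$ is a value. Then the value of $s^\varphi$ applied to $x_1,\dots,x_m$ is at most $(s\,u_1\cdots u_m)^*$. This follows by downward induction on $m$, starting from the definition of $\varphi_f$ or the monotonicity of $\|C\|$. The case $m=0$ is (11).

For an application $t_1t_2$, the reduction splits into $t_1\theta\Downarrow_{n_1}v$, $t_2\theta\Downarrow_{n_2}u$ and $v\,u\Downarrow_{n_3}w$, with $n=n_1+n_2+n_3$. The induction hypotheses and the definition of $v^*$ give (11).

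Next we show that $\varphi$ is a supersolution. Take an equation $f\,\bar p=r$, an admissible $\rho$, and values $\bar u$ with $\|\bar p\|\rho\le\bar u^*$ and $f\,\bar u\Downarrow_nw$. Let $\theta$ send each variable $y$ of base type to a data value of size $\rho(y)$, and each functional parameter $p_l$ to $u_l$.

By (10), $\bar p\theta=\bar u$. Equations do not overlap, so $r\theta\Downarrow_{n-1}w$. Then (11) gives $1+[\![r]\!]\rho\le(n,w^*)$. Taking the infimum gives (5).

Therefore $\mathsf{main}\ \bar d\Downarrow_nw$ implies $R_P(\|\bar d\|)\le n$. If no value is reached, exhaustiveness makes the running time infinite. Together with Lemma 8, this proves
$$R_P(\|\bar d\|)=\mathrm{time}(\mathsf{main}\ \bar d).$$

Now take the product of this algebra with the additive one. It still satisfies (10). Replace $\mu_{\mathsf{main}}$ by
$$\bar a\mapsto\sup\{\mu_{\mathsf{main}}(\|\bar d\|):\|\bar d\|\le\bar a\}.$$
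This can only lower the valuation, and it leaves the left sides of (5) unchanged. So the result is a supersolution and, by minimality, equals $\mu$. Hence
$$R_P((n_1,\top),\dots,(n_k,\top))=\mathrm{rc}_P(\bar n).$$

**(b)** Consider the exhaustive, linear-time program
```
main x                 = same x x
same 0 0               = 0
same (Succ x) (Succ y) = same x y
same 0 (Succ y)        = same 0 (Succ y)
same (Succ x) 0        = same (Succ x) 0
```
Since $D$ has no infinite antichain, there are numerals $m\ne n$ with $\|m\|\le\|n\|$. By Lemma 8 and monotonicity,
$$R_P(\|n\|)\ge\mathrm{cost}\ \mu_{\mathsf{same}}(\|n\|,\|n\|)\ge\mathrm{cost}\ \mu_{\mathsf{same}}(\|m\|,\|n\|)\ge\mathrm{time}(\mathsf{same}\ m\ n)=\infty.\qquad∎$$

## References

- [AD] M. Avanzini, U. Dal Lago. Automating sized type inference for complexity analysis (technical report). arXiv:1706.09169, 2017.
- [DFS] C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
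- [DG] U. Dal Lago, M. Gaboardi. Linear dependent types and relative completeness. LICS 2011.
- [DL] N. Danner, D. R. Licata. Denotational semantics as a foundation for cost recurrence extraction for functional languages. arXiv:2002.07262.
- [DLR] N. Danner, D. R. Licata, R. Ramyaa. Denotational cost semantics for functional languages with inductive types. ICFP 2015.
- [DP] U. Dal Lago, B. Petit. The geometry of types. POPL 2013.
- [HPS] J. Hughes, L. Pareto, A. Sabry. Proving the correctness of reactive systems using sized types. POPL 1996.
- [KMLD] G. A. Kavvos, E. Morehouse, D. R. Licata, N. Danner. Recurrence extraction for functional programs through call-by-push-value. POPL 2020.
- [KV] C. Kop, D. Vale. Tuple interpretations for higher-order complexity. FSCD 2021.
- [M] M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
- [P] R. Péchoux. Synthesis of sup-interpretations: a survey. arXiv:1210.7136.
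- [RGGH] V. Rajani, M. Gaboardi, D. Garg, J. Hoffmann. A unifying type-theory for higher-order (amortized) cost analysis. POPL 2021.
- [SZ] S. Schmitz, G. Zetzsche. Coverability is undecidable in one-dimensional pushdown vector addition systems with resets. arXiv:1906.07069.
- [UTK] H. Unno, T. Terauchi, N. Kobayashi. Automating relatively complete verification of higher-order functional programs. POPL 2013.
- [XW] H. Xu, D. Wang. Dependently-typed AARA: a non-affine approach for resource analysis of higher-order programs. arXiv:2601.12943, 2026.
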